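# Estimating Betti numbers with a single matrix power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apers, Gribling, Sen and Szabó gave a classical algorithm for estimating the normalized Betti numbers of a simplicial complex with a spectral gap. We give a one-page proof of their theorem, including the faster bound for clique complexes and the space bound. The Betti number is the number of eigenvalues outside the closed unit disc of an explicit $2\times2$ block matrix. It can therefore be read off from the trace of one power of that matrix, which a random walk estimates directly. In a separate final section we show that the faster bound holds for every simplicial complex.

## 1. The theorem and its known proofs

Let $K$ be a simplicial complex on $[n]$, where $n\ge2$. The symbol $[v_0,\dots,v_j]$ is alternating in its entries, and is zero unless they are the distinct vertices of a face. The faces, with vertices in increasing order, form an orthonormal basis of the real chain space. The boundary of a face is
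$$\partial[v_0,\dots,v_j]=\sum_i(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_j].$$
Fix $k$, and let $N\ge1$ be the number of $k$-faces. Let $\Delta$ be the Laplacian $\partial\partial^{\mathsf T}+\partial^{\mathsf T}\partial$ on $k$-chains. The $k$-th Betti number is $\beta=\dim\ker\Delta$.

**Theorem 1** (Apers, Gribling, Sen and Szabó [1, Theorem 1.1]). *Suppose that in time $\mathrm{poly}(n)$ we can draw a uniformly random $k$-face and test whether a set belongs to $K$. Suppose we are given $\lambda=\Theta(\lambda_{\max}(\Delta))$ and $\gamma\in(0,1]$ such that every nonzero eigenvalue of $\Delta$ lies in $[\gamma\lambda,\lambda]$. Let $0<\varepsilon\le\frac12$, and put*
$$L=\frac1{\sqrt\gamma}\log_2\frac1\varepsilon .$$
*Then a classical algorithm estimates $\beta/N$ to within $\varepsilon$, with probability at least $1-2e^{-n}$, in time*

* *$n^{O(L)}$ for a general complex;*
* *$(2+n/\lambda)^{O(L)}\,\mathrm{poly}(n)$ for a clique complex.*

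*It uses space $\mathrm{poly}(n,1/\gamma,\log(1/\varepsilon))$.*

**Conventions.** This is the full statement of [1], with the following points made explicit.

* The clique bound is written $(n/\lambda)^{O(L)}\mathrm{poly}(n)$ in [1], where it is read as $2^{O(L)}\mathrm{poly}(n)$ for $\lambda=n$. Our base $2+n/\lambda$ is at most $(n/\lambda)^2$ if $\lambda\le n/2$, and at most $4$ otherwise.
* An estimate of $\lambda_{\max}$ within a constant factor can be scaled and rounded to an integer upper bound. This changes $\gamma$ by a constant factor, so we take $\lambda$ to be a positive integer.
* For $\varepsilon>\frac12$, the output $\frac12$ is always correct.
* We count $\emptyset$ as a face. This matters only for $k=0$, and the proofs also cover the other convention.

### Previous proofs

The proof in [1] first approximates $\beta$ by the trace of a high power of $I-\Delta/\lambda$. It lowers the degree using a theorem of Sachdeva and Vishnoi [6], converts the resulting polynomial from the Chebyshev basis to the monomial basis, and bounds the coefficients. It then estimates each monomial by a random walk and adds up the errors. The cost of the walks is controlled through Goldberg's formula for the entries of $\Delta$ [7].

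Later papers shorten parts of this argument. Akhalwaya et al. [2] review it, and for a quantum algorithm they use a shifted Chebyshev polynomial directly. They still expand it in monomials and bound its coefficients. Edenhofer, Hasegawa and Le Gall [3] estimate all the monomials along one walk, at a cost that depends on the $\ell_1$-norm of the coefficients. Sorci [4] refines the variance analysis. As noted in [1], the time bound for general complexes also follows from the method of Gharibian and Le Gall [5].

The shortest proof we can assemble from these sources has four ingredients:

1. a polynomial approximation lemma;
2. a bound on the monomial coefficients of the polynomial;
3. a walk that estimates all powers up to its degree, followed by their recombination;
4. the formula for the entries of $\Delta$, followed by a count of the nonzero entries.

### What is new

Section 2 is a complete proof of Theorem 1. Ingredient 1 becomes a quadratic equation, ingredient 2 disappears, and ingredient 3 becomes the estimation of a single power. Ingredient 4 is replaced by a short computation from the definition of $\partial$.

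Beyond elementary linear algebra, we use only Hoeffding's inequality [11]: the mean of $p$ independent copies of a $[-1,1]$-valued random variable is within $\delta$ of its expectation with probability at least $1-2e^{-p\delta^2/2}$.

The individual tools are classical. Our block matrix is the companion matrix of the Chebyshev recurrence, familiar from second-order and momentum iterations [8, 9]. The signed walk goes back to von Neumann and Ulam [10], and the observation that clique Laplacians have sparse columns is from [1]. The simplification comes from running the walk on the companion matrix itself, so that no polynomial is ever expanded.

Section 3 is not needed for Theorem 1. It proves the following strengthening, which to our knowledge is new.

**Theorem 2.** *Under the hypotheses of Theorem 1, time $(2+n/\lambda)^{O(L)}\mathrm{poly}(n)$ suffices for every simplicial complex, with the same success probability and space bound.*

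## 2. Proof of Theorem 1

Put
$$s=\lceil 1/\sqrt\gamma\,\rceil,\qquad \rho=1+\frac1s,\qquad t=s\lceil\log_2(4/\varepsilon)\rceil=O(L).$$
Since $\rho^s\ge2$, we have $\rho^t\ge4/\varepsilon$. Also $\rho+\rho^{-1}=2+\frac1{s(s+1)}\le2+\gamma$. Define the $2N\times2N$ matrix
$$M=\begin{pmatrix}A&-I\\ I&0\end{pmatrix},\qquad\text{where}\quad A=(\rho+\rho^{-1})I-\frac{\Delta}{\lambda}.$$

### Step 1. The trace of $M^t$ gives the Betti number

Diagonalizing $\Delta$ splits $M$ into $N$ blocks $\left(\begin{smallmatrix}a&-1\\1&0\end{smallmatrix}\right)$, one for each eigenvalue $a$ of $A$. The eigenvalues of such a block are the roots of $z^2-az+1$.

For the $\beta$ blocks coming from $\ker\Delta$, we have $a=\rho+\rho^{-1}$, and the roots are $\rho$ and $\rho^{-1}$. For every other block, $1\le a\le2$. Then $a=2\cos\theta$ for some real $\theta$, and the roots are $e^{\pm i\theta}$.

Thus $\beta$ eigenvalues of $M$ equal $\rho$, and all the others have modulus at most $1$. Hence $|\operatorname{tr}M^t-\beta\rho^t|\le2N$, that is,
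$$\left|\frac{\operatorname{tr}M^t}{N\rho^t}-\frac\beta N\right|\le\frac2{\rho^t}\le\frac\varepsilon2. \tag{1}$$

### Step 2. The columns of $M$ are small

For $v\in[n]$, let $c_v$ be the linear map $[v_0,\dots,v_j]\mapsto[v,v_0,\dots,v_j]$. Then $\partial^{\mathsf T}=\sum_vc_v$. So for a $k$-face $\sigma=[v_0,\dots,v_k]$,
$$\Delta\sigma=\sum_{v=1}^n(\partial c_v\sigma+c_v\partial\sigma),\qquad 
c_v\partial\sigma=\sum_{i=0}^k(-1)^i[v,v_0,\dots,\widehat{v_i},\dots,v_k].$$
Consider the contribution of one vertex $v$ to $\Delta\sigma$.

* If $v\in\sigma$, then $c_v\sigma=0$ and $c_v\partial\sigma=\sigma$. The contribution is $\sigma$.
* If $v\notin\sigma$ and $\sigma\cup\{v\}\in K$, then $\partial c_v\sigma=\sigma-c_v\partial\sigma$ by the definition of $\partial$. The contribution is again $\sigma$.
* If $\sigma\cup\{v\}\notin K$, then $c_v\sigma=0$. The contribution is $c_v\partial\sigma$, which has at most $k+1\le n$ terms. In a clique complex, $v$ is not adjacent to some $v_j$, so only the term $i=j$ can be nonzero.

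Therefore $\Delta\sigma$ can be computed with $O(n^2)$ membership tests, and $\|\Delta\sigma\|_1\le R$, where $R=n^2$ in general and $R=n$ for a clique complex. (If $k=0$ and $\emptyset$ is not counted as a face, then $\Delta$ is the graph Laplacian and we take $R=2n$.)

It follows that every column of $M$ can be computed with $O(n^2)$ tests and has $\ell_1$-norm at most
$$W=4+R/\lambda .$$

### Step 3. A random walk estimates the trace

Let $x_0$ be a uniformly random standard basis vector of $\mathbb R^{2N}$, chosen by drawing a $k$-face and tossing a coin. Given $x_j$, compute $y=Mx_j/W$ and set
$$x_{j+1}=\begin{cases}\operatorname{sign}(y_i)\,e_i&\text{with probability }|y_i|,\text{ for each }i,\\ 0&\text{with probability }1-\|y\|_1.\end{cases}$$
Each $x_j$ is zero or a signed basis vector, so $\|y\|_1\le1$ by Step 2 and the rule is valid. By construction, $\mathbb E[x_{j+1}\mid x_0,\dots,x_j]=Mx_j/W$. Hence $X=\langle x_0,x_t\rangle\in\{-1,0,1\}$ satisfies
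$$\mathbb EX=\frac{\mathbb E\langle x_0,M^tx_0\rangle}{W^t}=\frac{\operatorname{tr}M^t}{2NW^t}.$$

**Algorithm.** Compute the mean $\bar X$ of $\lceil2nW^{2t}\rceil$ independent copies of $X$, and output $2(W/\rho)^t\bar X$.

By Hoeffding's inequality, $|\bar X-\mathbb EX|\le W^{-t}$ with probability at least $1-2e^{-n}$. In that case the output is within $2/\rho^t\le\varepsilon/2$ of $\operatorname{tr}M^t/(N\rho^t)$. By (1), it is within $\varepsilon$ of $\beta/N$.

All the numbers involved are rationals with $\mathrm{poly}(t,\log n)$ bits. The running time is $W^{2t}\,\mathrm{poly}(n,t)=W^{O(L)}\mathrm{poly}(n)$. Substituting $W\le4+n^2$ in general, and $W\le4+2n/\lambda$ for clique complexes, gives the two time bounds. The algorithm stores only $x_0$, the current $x_j$, one sparse column and a few counters, so it uses space $\mathrm{poly}(n,t)$. ∎

## 3. The clique hypothesis is unnecessary

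We now prove Theorem 2. We keep Step 1, and replace the walk by exact computations on small random sets of vertices, followed by extrapolation. We use the known fermionic form of the boundary operator [12, 13], symmetrization in the style of Minsky and Papert [14], and a Savitch-type recursion [15].

**The quantity to estimate.** Round $t$ up to a power of two; (1) still holds. In this section put $W=4+n/\lambda$. For $j=1,2,4,\dots,t$, define polynomials $q_j$ of degree $j$ by
$$q_1(x)=\rho+\rho^{-1}-x/\lambda,\qquad q_{2j}=q_j^2-2 .$$
Write $q_1(x)=z+z^{-1}$ with $z\in\mathbb C$ and $|z|\ge1$. Then $q_j(x)=z^j+z^{-j}$, so $\operatorname{tr}q_t(\Delta)=\operatorname{tr}M^t$ by Step 1. By (1), it suffices to estimate $\operatorname{tr}q_t(\Delta)/N$ to within $2$ and divide by $\rho^t$.

For $0\le x\le n$ we have $|z|\le|q_1(x)|+1\le W$, so
$$|q_j(x)|\le2W^j\qquad(0\le x\le n). \tag{2}$$

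**Restricting to a set of vertices.** On the space with orthonormal basis $\{e_\sigma:\sigma\subseteq[n]\}$, define
$$\Gamma_ve_\sigma=(-1)^{|\{u\in\sigma\,:\,u<v\}|}\,e_{\sigma\triangle\{v\}}.$$
Each $\Gamma_v$ is symmetric and satisfies $\Gamma_v^2=I$. For $u<v$, toggling $u$ reverses the sign in $\Gamma_v$, while toggling $v$ leaves the sign in $\Gamma_u$ unchanged. Hence $\Gamma_u\Gamma_v=-\Gamma_v\Gamma_u$, and $(\sum_{v\in S}\Gamma_v)^2=|S|\,I$ for every $S\subseteq[n]$.

Let $D_v$ be the principal submatrix of $\Gamma_v$ indexed by the faces of $K$ of all dimensions, with or without $\emptyset$ according to the convention. For nonempty $S$, put
$$D_S=\sum_{v\in S}D_v,\qquad \Lambda_S=\frac n{|S|}D_S^2 .$$
Passing to a principal submatrix does not increase the operator norm, so $\|D_S\|\le\sqrt{|S|}$. Thus the spectrum of $\Lambda_S$ lies in $[0,n]$. Moreover $D_{[n]}=\partial+\partial^{\mathsf T}$ and $\partial^2=0$, so $\Lambda_{[n]}$ acts on $k$-chains as $\Delta$.

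For $1\le m\le n$, define
$$F(m)=\mathbb E\,\langle e_\sigma,q_t(\Lambda_S)e_\sigma\rangle,$$
where $\sigma$ is a uniform $k$-face and $S$ is an independent uniform $m$-element subset of $[n]$. Our target is $F(n)=\operatorname{tr}q_t(\Delta)/N$. By (2), the random variable being averaged has absolute value at most $2W^t$.

**Extrapolating from small sets.** We claim that $m^tF(m)$ agrees on $\{1,\dots,n\}$ with a polynomial in $m$ of degree at most $t$. For $0\le j\le t$,
$$\mathbb E\langle e_\sigma,D_S^{2j}e_\sigma\rangle=\sum_{v_1,\dots,v_{2j}\in[n]}\Pr(v_1,\dots,v_{2j}\in S)\;\mathbb E\langle e_\sigma,D_{v_1}\cdots D_{v_{2j}}e_\sigma\rangle .$$
A term vanishes unless every vertex is toggled an even number of times. A nonzero term therefore involves $h\le j$ distinct vertices, and its probability factor is $\binom mh/\binom nh$. So the sum is a polynomial in $m$ of degree at most $j$. Multiplying by $m^t(n/m)^j$ shows that $m^t\,\mathbb E\langle e_\sigma,\Lambda_S^je_\sigma\rangle$ is a polynomial of degree at most $t$. The claim follows by linearity.

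If $n>t+1$, Lagrange interpolation at $1,\dots,t+1$ gives
$$F(n)=\sum_{m=1}^{t+1}w_mF(m),\qquad w_m=\frac{m^t}{n^t}\prod_{\substack{1\le i\le t+1\\ i\ne m}}\frac{n-i}{m-i}.$$
Since $|n-i|\le n$, the weights satisfy
$$\sum_m|w_m|\le\sum_{m=1}^{t+1}\frac{(t+1)^t}{(m-1)!\,(t+1-m)!}=\frac{2^t(t+1)^t}{t!}\le2^te^{t+1}\le6^{t+1}.$$
It therefore suffices to estimate each of $F(1),\dots,F(t+1)$ to within $\delta=6^{-t-1}$. If $n\le t+1$, we instead estimate $F(n)$ directly to this accuracy.

For each required value, average $\lceil8(n+t)W^{2t}/\delta^2\rceil=nW^{O(t)}$ independent samples. By Hoeffding's inequality, the total failure probability is at most $2(t+1)e^{-n-t}\le2e^{-n}$. Every sample has $|S|\le t+1\le2t$.

**Computing one sample in small space.** Let $Q_j=q_j(\Lambda_S)$. An entry of $Q_1$ takes $\mathrm{poly}(n)$ membership tests. We compute the required entry of $Q_t$ by depth-first recursion, using
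$$Q_{2j}(\sigma,\tau)=\sum_{\omega}Q_j(\sigma,\omega)\,Q_j(\omega,\tau)-2\cdot\mathbf 1_{\sigma=\tau}.$$
Since $Q_j$ is a polynomial of degree $2j$ in $D_S$, we need only enumerate the faces $\omega=\sigma\triangle U$ with $U\subseteq S$ and $|U|\le2j$. There are at most $\sum_{i\le2j}\binom{2t}i\le(et/j)^{2j}$ such sets $U$.

The recursion has depth $\log_2t$. Taking $j=t/2^i$ at level $i$, its number of leaves is at most
$$\prod_{i=1}^{\log_2t}2\,(e\,2^i)^{2t/2^i}\le t\,(4e)^{2t},$$
because $\sum_{i\ge1}2^{-i}=1$ and $\sum_{i\ge1}i2^{-i}=2$.

The entries of $Q_j$ have common denominator $(s(s+1)\lambda|S|)^j$, and by (2) their absolute values are at most $2W^j$. So they have $\mathrm{poly}(t,\log n)$ bits, as do the partial sums and the weights $w_m$.

One sample therefore takes time $2^{O(t)}\mathrm{poly}(n)$ and space $\mathrm{poly}(n,t)$. The samples are accumulated one at a time, so the whole algorithm also uses space $\mathrm{poly}(n,t)$. Its running time is $W^{O(t)}\mathrm{poly}(n)=(2+n/\lambda)^{O(L)}\mathrm{poly}(n)$. ∎

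**A consequence.** If $k=\Omega(n)$, then $\lambda\ge\|\partial\sigma\|_2^2=k+1=\Omega(n)$, where $\sigma$ is any $k$-face. Theorem 2 then gives polynomial time for every simplicial complex when $\gamma=\Omega(1)$ and $\varepsilon=1/\mathrm{poly}(n)$, and also when $\gamma=\Omega(1/\log^2n)$ and $\varepsilon=\Omega(1)$. In [1], these two regimes were obtained only for clique complexes.

## References

1. S. Apers, S. Gribling, S. Sen and D. Szabó. A (simple) classical algorithm for estimating Betti numbers. *Quantum* 7 (2023), 1202. arXiv:2211.09618.
2. I. Y. Akhalwaya, A. Bhayat, A. Connolly, S. Herbert, L. Horesh, J. Sorci and S. Ubaru. Comparing quantum and classical Monte Carlo algorithms for estimating Betti numbers of clique complexes. arXiv:2408.16934.
3. R. Edenhofer, A. Hasegawa and F. Le Gall. Dequantization and hardness of spectral sum estimation. arXiv:2509.20183.
4. J. Sorci. Analyzing and improving a classical Betti number estimation algorithm. arXiv:2509.16171.
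5. S. Gharibian and F. Le Gall. Dequantizing the quantum singular value transformation: hardness and applications to quantum chemistry and the quantum PCP conjecture. *STOC* 2022. arXiv:2111.09079.
6. S. Sachdeva and N. K. Vishnoi. Faster algorithms via approximation theory. *Found. Trends Theor. Comput. Sci.* 9 (2014).
7. T. E. Goldberg. *Combinatorial Laplacians of simplicial complexes.* Senior thesis, Bard College, 2002.
8. G. H. Golub and R. S. Varga. Chebyshev semi-iterative methods, successive overrelaxation iterative methods, and second order Richardson iterative methods. *Numer. Math.* 3 (1961).
9. B. T. Polyak. Some methods of speeding up the convergence of iteration methods. *USSR Comput. Math. Math. Phys.* 4 (1964).
10. G. E. Forsythe and R. A. Leibler. Matrix inversion by a Monte Carlo method. *Math. Tables Aids Comput.* 4 (1950).
11. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).
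12. C. Cade and P. M. Crichigno. Complexity of supersymmetric systems and the cohomology problem. arXiv:2107.00011.
13. I. Y. Akhalwaya et al. Representation of the fermionic boundary operator. *Phys. Rev. A* 106 (2022).
14. M. Minsky and S. Papert. *Perceptrons.* MIT Press, 1969.
15. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. System Sci.* 4 (1970).
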